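\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\PS}{\mathcal{P}_S}
\newcommand{\emp}{\hat{\mu}_n}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}\ }

\begin{document}

\title{Universal large deviations for a network of Hopfield neurons with correlated synaptic weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
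\maketitle

\begin{abstract}
We consider a noisy network of Hopfield neurons whose weights are random, asymmetric and correlated. We show that, on every time interval, the averaged law of its empirical measure obeys a large deviation principle with an explicit rate function. This function is a specific relative entropy, has a single zero, and depends on the weights only through their mean and spectral density. For Gaussian weights we assume only that this density is continuous, and we show that one point of discontinuity can destroy the principle. The weights need not be Gaussian. A finite variance is enough for a finitely dependent stationary field, and for i.i.d.\ weights the result holds if and only if the row sums are asymptotically normal. The activation is any bounded measurable function. In particular we obtain, in the presence of noise, the convergence of the empirical measure conjectured by Geman and Hwang.
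\end{abstract}

\noindent{\em AMS Subject Classification (2020)}: 60F10, 60H10, 60K35, 60G15, 82C44, 92B20

\section{Introduction}

The networks of Hopfield \cite{hopfield}, with random asymmetric weights of size $N^{-1/2}$, were analysed by Sompolinsky, Crisanti and Sommers \cite{SCS} by dynamic mean-field theory. In the limit each neuron receives a Gaussian input whose covariance is determined self-consistently. Ben Arous and Guionnet \cite{BG,guionnet} made this picture rigorous for soft spins with i.i.d.\ Gaussian couplings, by means of a large deviation principle (LDP) for the averaged law of the empirical measure. Their method was carried over to neural networks by Moynot and Samuelides \cite{MS} in discrete time and by Cabana and Touboul \cite{CT} in continuous time.

Correlated Gaussian weights were treated in discrete time by Faugeras and MacLaurin \cite{FM}, who gave a spectral formula for the rate function. The continuous time result, which is our starting point, is due to Faugeras, MacLaurin and Tanr\'e \cite{FMT}. They assume that the activation is Lipschitz, that the spectral density of the weights is strictly positive, and that their covariance satisfies $|R(k,l)|\le a_kb_l$ with $a_k=o(|k|^{-3})$ and $\sum b_l<\infty$. Their rate function is an infimum over the preimages of a map which is itself a limit of approximation schemes.

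Less is known when the weights are not Gaussian, even if they are independent. A conjecture going back to Geman and Hwang \cite{GH}, in the form given by Touboul \cite[Section 2.1]{touboul}, predicts the same limit whenever the row sums of the weight matrix are asymptotically normal. Convergence was proved in discrete time under Gaussian tails in \cite{MS}, and for soft spins under exponential tails by Dembo, Lubetzky and Zeitouni \cite{DLZ}, who raised the question of non-Gaussian weights in the model of \cite{FMT}; see also \cite{FT}. Arnese and Hu \cite{AH} obtained rates for soft spins under sub-Gaussian or stronger assumptions. Touboul \cite{touboul} proved averaged convergence of the neural network for sub-Gaussian weights, and noted that no theorem covers log-normal weights or power laws of finite variance. These results concern the typical behaviour. To our knowledge the rate function itself was not known to be universal, even for independent signs.

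We prove an LDP which covers both correlated and non-Gaussian weights. The decay and positivity hypotheses of \cite{FMT} are replaced by the continuity of the spectral density, the regularity required by Donsker and Varadhan \cite{DV} for a single Gaussian sequence. The rate of a stationary measure $\mu$ is its specific entropy relative to the law of a network driven by the Gaussian field that $\mu$ generates. For i.i.d.\ weights our condition is exactly the one in the conjecture, and it is also necessary.

From \cite{BG} we take the discretization of time and the local comparison with a network whose input is frozen. As in \cite{DLZ}, the law of the weights is changed after discretizing. The difference is that we first reduce the network to a finite alphabet in which every letter has a probability bounded below. There the ordinary central limit theorem, with no rate, is accurate enough for large deviations. The reduction requires erasing a few rows of the weight matrix, an idea that comes from work of Rebrova, Tikhomirov and Vershynin \cite{RT,RV} on heavy-tailed matrices.

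\section{Outline of the model and main result}

Fix $T,\sigma>0$ and a probability measure $\mu_0$ on $\R$. Let $I_n=\{-n,\dots,n\}$, $N=2n+1$ and $\T=C([0,T],\R)$. An \emph{activation} is a Borel map $f:[0,T]\times\T\to[-1,1]$ such that $f_t(v)$ depends only on $(v_u)_{u\le t}$. The basic example is $f_t(v)=F(v_t)$, where $F$ is a sigmoid or a step function. Given a matrix $J=(J^{ij})_{i,j\in I_n}$, the network is
\begin{equation}\label{eq:model}
dV^i_t=\sum_{j\in I_n}J^{ij}f_t(V^j)\,dt+\sigma\,dB^i_t,\quad i\in I_n,\qquad \mathrm{Law}(V_0)=\mu_0^{\otimes N},
\end{equation}
where the $B^i$ are independent Brownian motions. Let $P$ be the law of $V^0_0+\sigma B^0$. The drift being bounded, Girsanov's theorem gives a unique weak solution. Its law $P^N(J,f)$ is equivalent to $P^{\otimes N}$.

\begin{remark}\label{rem:leak}
The full Hopfield model $dU^i_t=\big(g(U^i_t)+\sum_jJ^{ij}F(U^j_t)\big)dt+\sigma dB^i_t$, with $g$ Lipschitz, is included. The map $U\mapsto U-\int_0^\cdot g(U_t)dt$ is a homeomorphism of $\T$ with a non-anticipative inverse $\Theta$, and $U^i=\Theta(V^i)$ where $V$ solves \eqref{eq:model} with $f_t(v)=F(\Theta(v)_t)$. The LDP and the convergence below are transported by $\Theta$.
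\end{remark}

Let $\PS$ be the set of shift invariant probability measures on $\T^\Z$, and $\mu^{I}$ the marginal of $\mu$ on the coordinates in $I$. The weak topology of $\PS$ is metrized by the Wasserstein-1 distance $D$ built on $\frac13\sum_i2^{-|i|}(\|v^i-w^i\|_\infty\wedge1)$. The empirical measure of $x\in\T^N$ is
\[
\emp(x)=\frac1N\sum_{i\in I_n}\delta_{(x^{i+j})_{j\in\Z}}\in\PS,
\]
with indexes taken modulo $N$. The obvious coupling gives
\begin{equation}\label{eq:D}
D(\emp(x),\emp(x'))\le\frac1N\sum_{i\in I_n}\|x^i-x'^i\|_\infty\wedge1 .
\end{equation}
The weights $J_n$ are random under a probability $\gamma$. We study the law $\Pi^n$ of $\emp$ under the averaged measure $Q^n=\E^\gamma[P^N(J_n,f)]$.

We turn to the hypothesis on the weights. A \emph{density} is a continuous even function $s:(\R/2\pi\Z)^2\to[0,\infty)$. Its covariance is
\[
R_s(k,l)=\frac1{4\pi^2}\iint s(\varphi,\psi)e^{\ii(k\varphi+l\psi)}\,d\varphi\,d\psi .
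\]
We call $s$ \emph{polynomial} if $R_s$ has finite support. Fix $\bar J\in\R$, and for an array $X$ put
\[
J_n[X]=\Big(\frac{\bar J}N+\frac{X^{ij}}{\sqrt N}\Big)_{i,j\in I_n}.
\]
We write $|\cdot|$ for Euclidean and Hilbert norms and $\|\cdot\|$ for the operator norm. For $S\subset I_n$, $J^S$ is the matrix $J$ with its rows in $S$ replaced by zero. Random sets $S_n\subset I_n$ are \emph{negligible} if $N^{-1}\log\gamma(|S_n|>\eta N)\to-\infty$ for every $\eta>0$.

\begin{definition}\label{def:local}
Centered arrays $X_n=(X_n^{ij})_{i,j\in I_n}$ with uniformly bounded variances are \emph{local}, with polynomial density $s$, if for some integer $r$:
\begin{enumerate}
\item subfamilies indexed by two sets at sup-distance more than $r$ in $(\Z/N\Z)^2$ are independent;
\item $\E[X_n^{ij}X_n^{kl}]-R_s(k-i,l-j)\to0$, uniformly in $i,j,k,l\in I_{n-r}$;
\item $\max_i\frac1N\sum_j\E\big[(X_n^{ij})^2;\,|X_n^{ij}|>\eta\sqrt N\big]\to0$ for every $\eta>0$.
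\end{enumerate}
The weights $(J_n)$ are \emph{admissible}, with mean $\bar J$ and density $s$, if for every $\eps>0$ they can be coupled with negligible sets $S_n$ and with local arrays $X_n$ of density $s'$, where $\|s-s'\|_\infty\le\eps$, in such a way that
\[
\gamma\big(\|(J_n-J_n[X_n])^{S_n}\|>\eps\big)\le e^{-N/\eps}\quad\text{for all large }n .
\]
\end{definition}

The purpose of this definition is to treat the following cases together. They are checked in Appendix \ref{app:examples}.

\begin{proposition}\label{prop:examples}
The weights $J_n=J_n[X]$ are admissible with density $s$ in cases (a)--(d).
\begin{enumerate}[(a)]
\item $X=X_n$ is centered, Gaussian and stationary on $(\Z/N\Z)^2$, and the eigenvalues $s_n(p,q)$ of its covariance satisfy $\max_{p,q}|s_n(p,q)-s(2\pi p/N,2\pi q/N)|\to0$. This holds for the weights of \cite{FMT} as soon as $\sum_{k,l}|R(k,l)|<\infty$.
\item $X^{ij}=\sum_{k,l\in\Z}c(k,l)\xi^{i-k,j-l}$, where the $\xi^{ij}$ are i.i.d., centered and sub-Gaussian with variance one, the real numbers $c(k,l)$ are the Fourier coefficients of a continuous function $\hat c$, and $s=|\hat c|^2$. This includes every centered stationary Gaussian field on $\Z^2$ with a continuous spectral density.
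\item $X$ is a centered, stationary, finitely dependent field on $\Z^2$ with finite variance and spectral density $s$.
\item The $X_n^{ij}$ are independent and centered, have a common variance $s$, and satisfy condition 3 of Definition \ref{def:local}.
\end{enumerate}
The weights are also admissible, with constant density $s\ge0$, in the following case.
\begin{enumerate}[(a)]
\setcounter{enumi}{4}
\item For each $n$ the $J_n^{ij}$ are i.i.d., and $\sum_jJ_n^{0j}$ converges in law to $\mathcal N(\bar J,s)$.
\end{enumerate}
\end{proposition}

For $\mu\in\PS$ define
\begin{gather}
m_\mu(t)=\int f_t(v^0)\,d\mu(v),\qquad C^l_\mu(t,u)=\int f_t(v^0)f_u(v^l)\,d\mu(v),\nonumber\\
K^k_\mu(t,u)=\lim_{N\to\infty}\sum_{|l|<N}\Big(1-\frac{|l|}N\Big)R_s(k,l)\,C^l_\mu(t,u).\label{eq:K}
\end{gather}
By Lemma \ref{lem:cov} this limit exists, and there is a Gaussian field $(G^i_t)$ with $\E G^i_t=\bar Jm_\mu(t)$ and $\cov(G^i_t,G^{i+k}_u)=K^k_\mu(t,u)$. Let $Q_\mu\in\PS$ be the law of
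\[
\Big(w^i+\int_0^\cdot G^i_t\,dt\Big)_{i\in\Z},\qquad\text{where $w$ has law $P^{\otimes\Z}$ and is independent of $G$.}
\]
Finally let $I^{(2)}$ be the relative entropy. We write
\[
h(\mu|Q)=\lim_{n\to\infty}\frac1NI^{(2)}(\mu^{I_n}|Q^{I_n})
\]
when the limit exists in $[0,\infty]$, and $I^{(3)}(\mu)=h(\mu|P^{\otimes\Z})$. We can now state the theorem.

\begin{theorem}\label{th:main}
Let $(J_n)$ be admissible with mean $\bar J$ and density $s$, and let $f$ be any activation.
\begin{enumerate}[(i)]
\item The laws $\Pi^n$ obey an LDP on $\PS$, at speed $N$, with a good rate function $H$.
\item For every $\mu\in\PS$ the limit $h(\mu|Q_\mu)$ exists, and
\[
H(\mu)=h(\mu|Q_\mu).
\]
It is finite if and only if $I^{(3)}(\mu)$ is finite.
\item The equation $\mu=Q_\mu$ has exactly one solution $\mu_*$ in $\PS$, and $\mu_*$ is the only zero of $H$.
\item If $Z$ has law $\mu_*$, then $Z-Z_0$ is Gaussian, and for some independent Brownian motions $W^j$,
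\begin{align*}
dZ^j_t&=\theta^j_t\,dt+\sigma\,dW^j_t,\\
\theta^j_t&=\bar Jm_{\mu_*}(t)+\sum_{i\in\Z}\int_0^t\mathsf L_t^{i-j}(u)\,\big(dZ^i_u-\bar Jm_{\mu_*}(u)\,du\big).
\end{align*}
Here $\mathsf L_t$ is the image of $(i,u)\mapsto K^i_{\mu_*}(t,u)$ under $(\sigma^2\Id+\bar K_t)^{-1}$, where $\bar K_t$ is the covariance operator of $G$ on $L^2(\Z\times[0,t])$. The series converges in mean square.
\end{enumerate}
\end{theorem}

Since rate functions are unique, (ii) evaluates the rate function of \cite{FMT} under the hypotheses of that paper. For $\bar J=0$ and $\sigma=1$, the system in (iv) is the one found there. As in \cite{BG,FMT}, there are consequences for fixed weights.

\begin{corollary}\label{cor:quenched}
Almost surely $\emp(V)\to\mu_*$, however the networks of different sizes are coupled. For every closed $F\subset\PS$, $\gamma$-almost surely,
\[
\limsup_{n\to\infty}\frac1N\log P^N(J_n,f)(\emp\in F)\le-\inf_FH .
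\]
\end{corollary}
\begin{proof}
By (i) and (iii), $\Pi^n(D(\cdot,\mu_*)\ge\eps)$ decays exponentially. By Markov's inequality, $P^N(J_n,f)(\emp\in F)$ exceeds $N^2\Pi^n(F)$ with probability at most $N^{-2}$. Apply the Borel--Cantelli lemma to both estimates.
\end{proof}

For i.i.d.\ weights the hypothesis cannot be weakened.

\begin{corollary}\label{cor:iid}
Let the $J_n^{ij}$ be i.i.d., with a law that may depend on $n$, and let $\bar J\in\R$ and $s\ge0$ be constants. The following are equivalent.
\begin{enumerate}[(a)]
\item $\sum_jJ_n^{0j}$ converges in law to $\mathcal N(\bar J,s)$.
\item For every activation, $(\Pi^n)$ obeys the LDP with rate function $H$.
\item For every activation, $\emp(V)\to\mu_*$ in probability.
\end{enumerate}
In this case $\mu_*$ is a product measure.
\end{corollary}
\begin{proof}
Proposition \ref{prop:examples}(e) and the theorem give (a)$\Rightarrow$(b)$\Rightarrow$(c). For $f\equiv1$ the neurons are i.i.d.\ under $Q^n$, so (c) implies that $V^0_T-V^0_0=\sigma B^0_T+T\sum_jJ^{0j}_n$ converges in law to $\mathcal N(T\bar J,\sigma^2T+T^2s)$. Dividing characteristic functions gives (a). Lastly, $K^k_\mu=0$ for $k\ne0$.
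\end{proof}

With Remark \ref{rem:leak}, this proves for $\sigma>0$ the convergence of the empirical measure conjectured in \cite[Section 2.1]{touboul}, in both the strongly ($s>0$) and the weakly ($s=0$) heterogeneous regimes. For correlated weights, neither continuity nor the sub-Gaussian assumption of Proposition \ref{prop:examples}(b) can be dropped. This is also proved in Appendix \ref{app:examples}.

\begin{proposition}\label{prop:sharp}
Let $\bar J=0$ and $J_n=J_n[X]$.
\begin{enumerate}[(a)]
\item There is a stationary Gaussian field $X$, whose spectral density takes values in $[1,3]$ and is continuous except at one point, such that for $f\equiv1$ and $\mu_0=\delta_0$ the laws $\Pi^n$ obey no LDP at speed $N$.
\item Let $\xi$ be centered with variance one, but not sub-Gaussian. There are a continuous $\hat c$, an activation and an initial law such that, for the field $X$ defined as in Proposition \ref{prop:examples}(b), the laws $\Pi^n$ obey no LDP at speed $N$ with a good rate function.
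\end{enumerate}
\end{proposition}

\begin{remark}
The proof needs $\sigma>0$ and a bounded activation. We do not obtain a quenched lower bound, and we do not address the parts of the conjecture in \cite{touboul} that concern stable limits or the quenched law of a given neuron.
\end{remark}

\section{Proof of Theorem \ref{th:main}}

We compare laws and never trajectories, which is why $f$ needs no regularity. Section \ref{sec:compare} shows, for a fixed matrix, that small changes of the matrix or of the activation, and the removal of a few neurons, have little effect at the exponential scale. Section \ref{sec:entropy} constructs $H$. In Section \ref{sec:gauss} we prove the LDP for Gaussian weights by comparing $Q^n$ with $Q_\nu$ near each $\nu$. Section \ref{sec:univ} passes to all admissible weights, and Section \ref{sec:limit} identifies the zero of $H$.

\subsection{Comparison of networks with fixed weights}\label{sec:compare}

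For a given $n$, we call two laws $\Pi,\Pi'$ on $\PS$ \emph{$\eps$-close} if for all Borel sets $E$
\begin{equation}\label{eq:close}
\Pi(E)\le e^{\eps N}\Pi'(E^\eps)+e^{-N/\eps},
\end{equation}
and the same holds with $\Pi$ and $\Pi'$ exchanged. Here $E^\eps$ is the closed $\eps$-neighbourhood of $E$. Two laws on any space are \emph{strongly} $\eps$-close if this holds with $E$ in place of $E^\eps$. For large $n$, both notions satisfy two immediate rules.
\begin{itemize}
\item The ends of a chain of $k$ successive $\eps$-close pairs are $2k\eps$-close, if $k\eps^2\le1/4$.
\item If two random laws are $\eps$-close outside an event of probability $O(e^{-N/\eps})$, their means are $2\eps$-close.
\end{itemize}

\begin{lemma}\label{lem:girsanov}
For each $\eps\in(0,1)$ there is $\delta=\delta(\eps)\in(0,\eps]$ with the following property. Let $\mathbb P,\mathbb P'$ be the laws obtained by replacing the drift in \eqref{eq:model} by bounded non-anticipative drifts $b,b'$. If the event $\{\int_0^T|b_t-b'_t|^2dt>26T\delta^2N\}$ has probability at most $\frac12e^{-N/\eps}$ under both laws, then they are strongly $\eps$-close.
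\end{lemma}
\begin{proof}
We have $\log(d\mathbb P/d\mathbb P')=M_T+\frac12\langle M\rangle_T$, where $M$ is a continuous $\mathbb P$-martingale and $\langle M\rangle_T=\sigma^{-2}\int_0^T|b_t-b'_t|^2dt$. Put $\eta=26T\delta^2/\sigma^2$. For small $\delta$ we have $\eta\le\eps$ and, by the exponential martingale inequality,
\[
\mathbb P\big(M_T\ge\eps N/2,\ \langle M\rangle_T\le\eta N\big)\le e^{-\eps^2N/(8\eta)}\le\tfrac12e^{-N/\eps}.
\]
Thus $\mathbb P(d\mathbb P/d\mathbb P'>e^{\eps N})\le e^{-N/\eps}$. The other direction is the same.
\end{proof}

From now on $\delta=\delta(\eps)$ unless otherwise stated. For $A\ge1$, a matrix $J$ is \emph{$(\delta,A)$-tame} if
\[
|Jy|\le\delta\sqrt N+A|y|\qquad\text{for all }y\in[-1,1]^N .
\]
This holds if $\|J\|\le A$, and it is preserved when rows or columns are replaced by zero. For a tame matrix the drift has norm at most $(A+1)\sqrt N$, so the Girsanov density has second moment at most $e^{c_AN}$, with $c_A=T(A+1)^2/\sigma^2$. By Cauchy--Schwarz,
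\begin{equation}\label{eq:CS}
P^N(J,f)(E)\le e^{c_AN/2}\,P^{\otimes N}(E)^{1/2}.
\end{equation}
For a Borel map $\pi:\T\to\T$ we write $\pi V=(\pi(V^i))_{i\in I_n}$.

\begin{lemma}\label{lem:change}
Given $\eps$ and $A$, there is $\tau>0$ with the following property. Let $J,J'$ be $(\delta,A)$-tame with $\|J-J'\|\le\delta$, and let $f,\phi$ be activations.
\begin{enumerate}[(a)]
\item If $\iint(f_t-\phi_t)^2\,dt\,dP\le\tau$, then $P^N(J,f)$ and $P^N(J',\phi)$ are strongly $\eps$-close.
\item If $\int(\|v-\pi(v)\|_\infty\wedge1)\,dP\le\tau$, then the laws of $\emp(V)$ and $\emp(\pi V)$ under $P^N(J',\phi)$ are $\eps$-close.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\zeta:\T\to[0,1]$ have $P$-mean at most $\tau'<1$. Since $e^{\lambda\zeta}\le1+e^\lambda\zeta$, Chebyshev's inequality with $e^\lambda=1/\tau'$ gives $P^{\otimes N}(\sum_i\zeta(V^i)>\eta N)\le(2\tau'^{\,\eta})^N$. By \eqref{eq:CS}, this event has probability at most $\frac12e^{-N/\eps}$ under both $P^N(J,f)$ and $P^N(J',\phi)$ once $\tau'$ is small in terms of $\eta,\eps,A$.

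For (b), take $\zeta(v)=\|v-\pi(v)\|_\infty\wedge1$ and $\eta=\eps$, and use \eqref{eq:D}. For (a), take $\zeta=\frac1{4T}\int_0^T(f_t-\phi_t)^2dt$ and $\eta=\delta^2/A^2$. For $y,y'\in[-1,1]^N$, tameness applied to $(y-y')/2$ gives $|Jy-J'y'|\le3\delta\sqrt N+A|y-y'|$. Outside the above event, the integrated square of the difference of the drifts is therefore at most $18T\delta^2N+8T\delta^2N$. Lemma \ref{lem:girsanov} applies.
\end{proof}

In the next lemma nothing is assumed about the rows in $S$.

\begin{lemma}\label{lem:rows}
Suppose that $J^S$ is $(\delta,A)$-tame and $A^2|S|\le\delta^2N$. Let $J^\circ$ be $J$ with both its rows and its columns in $S$ replaced by zero. For every activation $f$ and every $\pi$, the laws of $\emp(\pi V)$ under $P^N(J,f)$ and $P^N(J^\circ,f)$ are $\eps$-close.
\end{lemma}
\begin{proof}
Let $\hat J$ have the rows of $J$ in $S$ and those of $J^\circ$ elsewhere. For $y\in[-1,1]^N$ we have $|(J-\hat J)y|=|J^S(y\mathbf 1_S)|\le2\delta\sqrt N$. By Lemma \ref{lem:girsanov}, $P^N(J,f)$ and $P^N(\hat J,f)$ are strongly $\eps$-close. With the matrices $\hat J$ and $J^\circ$, the neurons outside $S$ solve the same closed system. By weak uniqueness these two networks can be coupled so as to agree outside $S$. By \eqref{eq:D}, the two empirical measures are then within $|S|/N\le\eps$ of each other.
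\end{proof}

An activation $\phi$ is \emph{simple} if, for some $m$ and $t_a=aT/m$, it is equal on each interval $[t_a,t_{a+1})$ to a function $\phi_a$ of $(v_{t_0},\dots,v_{t_a})$. Along $m=2^k$, the $\sigma$-fields on $[0,T)\times\T$ generated by such activations increase to the one generated by $(t,v_{\cdot\wedge t})$. By martingale convergence, every activation is thus a limit of simple ones in $L^2(dt\otimes\lambda)$, for any finite measure $\lambda$ on $\T$. By a further approximation, the $\phi_a$ may be chosen continuous, or else with finitely many values.

\subsection{The specific entropy relative to $Q_\nu$}\label{sec:entropy}

Let $B_\rho$ be the open ball of radius $\rho$ around $\nu\in\PS$. The \emph{local rates} at $\nu$ of laws $\mathbb P_n$ on $\T^N$ are the limits, as $\rho\to0$, of the $\liminf$ and the $\limsup$ in $n$ of $-N^{-1}\log\mathbb P_n(\emp\in B_\rho)$. Large deviations of finitely dependent sequences are classical, see e.g.\ \cite{BD96}. We prove the form that we need.

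\begin{lemma}\label{lem:fd}
Let $Q\in\PS$ make $(v^i)_{i\le0}$ and $(v^i)_{i>r}$ independent. For all $\nu\in\PS$, $h(\nu|Q)$ exists and is equal to both local rates of $(Q^{I_n})$ at $\nu$.
\end{lemma}
\begin{proof}
Let $\nu_L,Q_L$ be the marginals on $L$ consecutive sites, $H_L=I^{(2)}(\nu_L|Q_L)$, and $h=\sup_LH_L/(L+r)$. The set $I_n$ contains $k=\lfloor N/(L+r)\rfloor$ blocks of length $L$ separated by gaps of length $r$. They are independent under $Q$, so $H_N\ge kH_L$ by superadditivity of the entropy. Hence $H_N/N\to h$.

Let $g$ be bounded and continuous on $\T^L$. Up to $O(1)$, $N\int g\,d\emp$ is the sum of $g$ over the windows of length $L$ in $I_n$. Sort these by their position modulo $L+r$. Windows in the same class are independent, so H\"older's inequality gives
\[
\log\int\exp\Big(\frac N{L+r}\int g\,d\emp\Big)dQ^{I_n}\le\frac N{L+r}\log\int e^g\,dQ_L+O(1).
\]
The local rates are thus at least $(\int g\,d\nu_L-\log\int e^gdQ_L)/(L+r)$. The supremum over $g$ and $L$ is $h$.

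Conversely, let $h<\infty$. Tilt $Q^{I_n}$ by $d\nu_L/dQ_L$ on each of the $k$ blocks. The tilted law $\hat Q$ has entropy $kH_L\le Nh$, and under it the blocks are i.i.d.\ with law $\nu_L$. If $g$ is a bounded function of $\ell$ consecutive sites, the law of large numbers gives $|\int g\,d\emp-\int g\,d\nu|\le3\|g\|_\infty(\ell+r)/L$ with $\hat Q$-probability tending to one. Continuous functions of this kind generate the topology, so $\hat Q(\emp\in B_\rho)\to1$ if $L$ is large in terms of $\rho$. The entropy inequality $-\log Q^{I_n}(E)\le(Nh+\log2)/\hat Q(E)$ shows that the local rates are at most $h$.
\end{proof}

We write $\|f\|_\nu^2=\int\!\int_0^Tf_t(v^0)^2\,dt\,d\nu(v)$.

\begin{lemma}\label{lem:entropy}
Let $\nu\in\PS$. Let $s_k\ge s$ be polynomial densities converging uniformly to $s$, and let $\phi^k$ be activations with $\|f-\phi^k\|_\nu\to0$. Let $Q_{\nu,k}$ be defined as $Q_\nu$, with $(s_k,\phi^k)$ in place of $(s,f)$. Then $h(\nu|Q_\nu)$ exists and equals $\lim_kh(\nu|Q_{\nu,k})$. It is finite if and only if $I^{(3)}(\nu)$ is.
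\end{lemma}
Such densities are obtained by adding small constants to the Fej\'er means of $s$.
\begin{proof}
Let $Q,Q'$ be the laws on $\T^N$ of $w+\int G$ and $w+\int G'$, where $w$ has law $P^{\otimes N}$ and is independent of $(G,G')$. Suppose that, with the norm of $L^2([0,T])^N$,
\begin{equation}\label{eq:expmom}
\E\,e^{\lambda|G-G'|^2}\le e^{4\lambda\kappa N}\qquad\text{whenever }\lambda\ge0,\ \lambda\kappa\le1/8 .
\end{equation}
Let $p,q$ be conjugate exponents with $q(q-1)\kappa\le\sigma^2/4$. Given $(G,G')$, the Cameron--Martin density of one path law with respect to the other has $q$-th moment $\exp(q(q-1)|G-G'|^2/2\sigma^2)$. By H\"older's inequality, $\int e^{g/p}dQ'\le e^{2q\kappa N/\sigma^2}(\int e^gdQ)^{1/p}$ for bounded $g$. The variational formula for the entropy then gives
\begin{equation}\label{eq:holder}
I^{(2)}(\nu^{I_n}|Q)\le p\,\big(I^{(2)}(\nu^{I_n}|Q')+2q\kappa N/\sigma^2\big),
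\end{equation}
and the same with $Q$ and $Q'$ exchanged.

By Lemma \ref{lem:cov}(c) this applies to the marginals of $Q_\nu$ and $Q_{\nu,k}$, with $\kappa=\kappa_k\to0$. By Lemma \ref{lem:fd}, $h_k=h(\nu|Q_{\nu,k})$ exists. Let $\underline h\le\overline h$ be the lower and upper limits of $N^{-1}I^{(2)}(\nu^{I_n}|Q_\nu^{I_n})$. Letting $n\to\infty$, then $k\to\infty$, then $p\to1$, we get $\overline h\le\liminf h_k$ and $\limsup h_k\le\underline h$. This is the first claim. For the second, use Lemma \ref{lem:cov}(c) with the zero activation, so that $Q'=P^{\otimes N}$, and apply \eqref{eq:holder} in both directions with $q$ close to $1$.
\end{proof}

From now on $H(\nu)$ denotes $h(\nu|Q_\nu)$.

\subsection{The LDP for Gaussian weights}\label{sec:gauss}

Call an $N\times N$ array $Y$ \emph{$\kappa$-sub-Gaussian} if $\E\exp\sum w^{ij}Y^{ij}\le\exp(\frac{\kappa^2}2\sum(w^{ij})^2)$ for all $w$. The unit sphere has a $\frac14$-net of at most $9^N$ points, and $\|Y\|$ is at most twice the maximum of $\langle y',Yy\rangle$ over this net. Hence
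\begin{equation}\label{eq:norm}
\gamma\big(\|Y\|>t\sqrt N\big)\le81^Ne^{-t^2N/(8\kappa^2)} .
\end{equation}
For each density $s$, let $X_s$ be obtained by filtering one fixed Gaussian white noise on $\Z^2$ with the transfer function $\sqrt s$. Then $X_s$ has covariance $R_s$ and is $\|s\|_\infty^{1/2}$-sub-Gaussian, and $X_s-X_{s'}$ is $\|s-s'\|_\infty^{1/2}$-sub-Gaussian.

\begin{proposition}\label{prop:gauss}
For $J_n=J_n[X_s]$, the laws $\Pi^n$ obey the LDP with the good rate function $H$.
\end{proposition}
\begin{proof}
Fix $\nu\in\PS$. We first show that both local rates of $(Q^n)$ at $\nu$ equal $H(\nu)$.

\step{Step 1: A polynomial density and a simple continuous activation.}
Let $R_s$ be supported in $[-r,r]^2$, and let $f=\phi$ be simple with continuous $\phi_a$. Put $\beta=\sigma^{-1}\sqrt{T/m}$. For $x\in\T^N$, define $z\in\R^{Nm}$ by $z^i_a=(x^i_{t_{a+1}}-x^i_{t_a})/(\sigma\sqrt{T/m})$. By Girsanov's theorem,
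\[
\frac{dQ^n}{dP^{\otimes N}}(x)=\E^\gamma e^{\langle g,z\rangle-|g|^2/2},\qquad g^i_a=\beta\sum_jJ_n^{ij}\phi_a(x^j).
\]
For fixed $x$ the vector $g$ is Gaussian. If its mean is $b$ and its covariance is $\Sigma$, the expectation equals
\begin{equation}\label{eq:density}
\det(\Id+\Sigma)^{-1/2}\exp\Big(\tfrac12|z|^2-\tfrac12\big\langle z-b,(\Id+\Sigma)^{-1}(z-b)\big\rangle\Big).
\end{equation}
Here $b^i_a=\beta\bar Jm_{\emp(x)}(t_a)$. The entry of $\Sigma$ at $(i,a),(i+k,a')$ vanishes for $|k|>r$, and is otherwise $\beta^2K^k_{\emp(x)}(t_a,t_{a'})+O(1/N)$, uniformly in $x$. The density of $Q_\nu^{I_n}$ is also of the form \eqref{eq:density}, with $b_\nu,\Sigma_\nu$ built from $m_\nu,K_\nu$.

The maps $\mu\mapsto m_\mu(t_a)$ and $\mu\mapsto K^k_\mu(t_a,t_{a'})$ are continuous, and the matrices have at most $m(2r+1)$ nonzero entries per row. So on $\{\emp\in B_\rho\}$, for large $n$,
\[
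\|\Sigma-\Sigma_\nu\|\le\omega(\rho),\qquad|b-b_\nu|\le\omega(\rho)\sqrt N,\qquad\text{where }\lim_{\rho\to0}\omega(\rho)=0.
\]
Both matrices are nonnegative. Hence the inverses in \eqref{eq:density} differ by at most $\omega(\rho)$ in norm, and the log-determinants by at most $Nm\,\omega(\rho)$. If moreover $|z|\le C\sqrt N$, the two log-densities differ by at most $C'\omega(\rho)N$, with $C'$ independent of $\rho$ and $n$.

For any $M$ we can choose $C$ so that $|z|>C\sqrt N$ has probability at most $e^{-MN}$ under both laws. Indeed, under $Q^n$, $z$ is a standard Gaussian vector plus a vector of norm at most $\sigma^{-1}\sqrt{TN}\|J_n\|$, and \eqref{eq:norm} applies. Under $Q_\nu$ it is Gaussian, with a mean of norm $O(\sqrt N)$ and a covariance of bounded norm. Letting $\rho\to0$ and then $M\to\infty$, we see that $(Q^n)$ and $(Q_\nu^{I_n})$ have the same local rates at $\nu$. They equal $H(\nu)$ by Lemma \ref{lem:fd}.

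\step{Step 2: The general case.}
Choose $(s_k,\phi^k)$ as in Lemma \ref{lem:entropy}, with $\phi^k$ simple and continuous and $\phi^k\to f$ also in $L^2(dt\otimes P)$. Let $Q^n_k$ be the corresponding averaged laws, and fix $\eps$. By \eqref{eq:norm} there is $A$ such that, for large $k$ and outside an event of probability $O(e^{-N/\eps})$, the matrices $J_n[X_s]$ and $J_n[X_{s_k}]$ have norm at most $A$ and differ by at most $\delta$. By Lemma \ref{lem:change}(a), $Q^n$ and $Q^n_k$ are strongly $2\eps$-close for large $k$ and $n$. If $\lambda$ is either local rate of $(Q^n)$ and $h_k=h(\nu|Q_{\nu,k})$, Step 1 gives
\[
\lambda\ge\min\{h_k-2\eps,\,1/(2\eps)\},\qquad h_k\ge\min\{\lambda-2\eps,\,1/(2\eps)\}.
\]
Let $k\to\infty$ and then $\eps\to0$. By Lemma \ref{lem:entropy}, $\lambda=H(\nu)$.

\step{Step 3: Exponential tightness.}
Equality of the two local rates at every point gives the weak LDP \cite[Th.~4.1.11]{DZ}. Under $P^{\otimes N}$ the one-site marginal of $\emp$ is exponentially tight \cite[Lemma 6.2.6]{DZ}. So is $\emp$, because the stationary measures whose marginal lies in a given compact set form a compact set. By \eqref{eq:CS} and \eqref{eq:norm}, $(\Pi^n)$ is exponentially tight. The LDP is therefore full and $H$ is good \cite[Lemma 1.2.18]{DZ}.
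\end{proof}

\subsection{Proof of Theorem \ref{th:main}.(i)--(ii)}\label{sec:univ}

We use two properties of local arrays, proved in Appendix \ref{app:local}. The first replaces the bound \eqref{eq:norm}, which fails for heavy tails.

\begin{lemma}\label{lem:tame}
If $(X_n)$ is local, there are negligible sets $S_n$ with the following property. For all $\delta,M>0$ there is $A$ such that, for large $n$, $J_n[X_n]^{S_n}$ is $(\delta,A)$-tame with probability at least $1-e^{-MN}$.
\end{lemma}

For $y=(y_0,\dots,y_{m-1})$ with $y_a\in[-1,1]^N$, we write $(Jy)^i=((Jy_a)^i)_{a<m}\in\R^m$.

\begin{lemma}\label{lem:clt}
Let $(X_n)$ and $(\tilde X_n)$ be local with the same density. Let $\mathcal F$ be a finite family of continuous functions from $\R^m$ to $[c,1]$, where $c>0$. Uniformly in $y$ and in $F_i\in\mathcal F$,
\[
\log\E\prod_{i\in I_n}F_i\big((J_n[X_n]y)^i\big)-\log\E\prod_{i\in I_n}F_i\big((J_n[\tilde X_n]y)^i\big)=o(N).
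\]
\end{lemma}

Let $(J_n)$ be admissible, and let $\tilde\Pi^n$ be the averaged law of $\emp$ for the Gaussian weights $\tilde J_n=J_n[X_s]$. Fix a small $\eps$. We show that $\Pi^n$ and $\tilde\Pi^n$ are $96\eps$-close for large $n$.

\step{Step 1: Choice of the approximations.}
Take $\eps'\le\delta$ such that $81e^{-\delta^2/(8\eps')}\le e^{-1/\eps}$. Definition \ref{def:local} with $\eps'$ gives local arrays $X_n$ of density $s'$. The restrictions of $X_{s'}$ to $I_n^2$ are local with the same density. Put $J'_n=J_n[X_n]$ and $\tilde J'_n=J_n[X_{s'}]$.

By Lemma \ref{lem:tame}, after enlarging the negligible sets $S_n$, there is $A$ such that outside an event of probability $O(e^{-N/\eps})$,
\begin{equation}\label{eq:good}
J_n^{S_n}\text{ and }(J'_n)^{S_n}\text{ are $(\delta,A)$-tame},\qquad\|(J_n-J'_n)^{S_n}\|\le\delta .
\end{equation}
By \eqref{eq:norm}, after increasing $A$, the same holds for $(\tilde J_n,\tilde J'_n)$ with no row erased.

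Let $\tau$ be given by Lemma \ref{lem:change}. Choose a simple activation $\phi$ with finitely many values that satisfies condition (a) of that lemma. Partition $\T$ into finitely many Borel sets of diameter at most $\tau/2$ and one set of $P$-measure at most $\tau/2$. Refine the partition so that every $\phi_a$ is constant on each cell, and let $\pi$ send each cell to one of its points. Then condition (b) of the lemma holds, and $\phi_a\circ\pi=\phi_a$. Let $\mathcal A$ be the finite set of values that $\pi$ takes with positive $P$-probability.

\step{Step 2: Random removal of inputs.}
Let $U_n\subset I_n$ contain each site with probability $\rho>0$, independently of the other sites and of the weights. Since $\gamma(|U_n|>\eta N)\le2^N\rho^{\eta N}$, we can fix $\rho$ so that $S=S_n\cup U_n$ satisfies $A^2|S|\le\delta^2N$ outside an event of probability $O(e^{-N/\eps})$. Suppose that this bound and \eqref{eq:good} hold. Write $[J,f,\pi]$ for the law of $\emp(\pi V)$ under $P^N(J,f)$. In the chain
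\[
[J_n,f,\mathrm{id}],\quad[J_n^\circ,f,\mathrm{id}],\quad[(J'_n)^\circ,\phi,\mathrm{id}],\quad[(J'_n)^\circ,\phi,\pi],\quad[(J'_n)^{U_n},\phi,\pi],
\]
consecutive laws are $\eps$-close, by Lemmas \ref{lem:rows}, \ref{lem:change}(a), \ref{lem:change}(b) and \ref{lem:rows} respectively. Hence $\Pi^n$ is $16\eps$-close to the mean $\Lambda^n$ of the last law. In the same way, $\tilde\Pi^n$ is $16\eps$-close to the mean $\tilde\Lambda^n$ of $[(\tilde J'_n)^{U_n},\phi,\pi]$.

\step{Step 3: The probability of a word.}
Identify $g\in\R^m$ with a step function on $[0,T]$. For $\alpha\in\mathcal A$ put
\[
p_\alpha(g)=P\Big(w:\ \pi\Big(w+\int_0^\cdot g\Big)=\alpha\Big),\qquad F_\alpha(g)=(1-\rho)\,p_\alpha(g)+\rho\,p_\alpha(0).
\]
These functions are continuous by the Cameron--Martin formula, and $0<\rho\,p_\alpha(0)\le F_\alpha\le1$. This lower bound is the reason for introducing $U_n$.

Almost surely $\pi V\in\mathcal A^N$. Fix a word $(\alpha^i)\in\mathcal A^N$ and let $y_a=(\phi_a(\alpha^j))_{j\in I_n}$. The stochastic integral in the density of $P^N(J,\phi)$ is a finite sum. On the event $\{\pi V=(\alpha^i)\}$, this density is therefore equal to that of the network with the deterministic drift $Jy_a$ on $[t_a,t_{a+1})$, whose neurons are independent. So the event has probability $\prod_ip_{\alpha^i}((Jy)^i)$. Taking $J=(J'_n)^{U_n}$ and averaging, first over $U_n$, we find that the word has probability
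\[
\E\prod_{i\in I_n}F_{\alpha^i}\big((J'_ny)^i\big).
\]
The same formula holds with $\tilde J'_n$. By Lemma \ref{lem:clt}, the ratio of the two probabilities is $e^{o(N)}$, uniformly in the word. Thus $\Lambda^n$ and $\tilde\Lambda^n$ are $\eps$-close for large $n$, and $\Pi^n$ and $\tilde\Pi^n$ are $96\eps$-close.

\step{Step 4: Transfer of the LDP.}
We now know that for every $\eps>0$ the laws $\Pi^n$ and $\tilde\Pi^n$ are $\eps$-close for large $n$. If $F$ is closed, Proposition \ref{prop:gauss} gives
\[
\limsup_{n\to\infty}\frac1N\log\Pi^n(F)\le\max\Big\{\eps-\inf_{F^\eps}H,\ -\frac1\eps\Big\}.
\]
As $\eps\to0$ the right-hand side tends to $-\inf_FH$, because $H$ is good. If $O$ is open and $\nu\in O$, then $\tilde\Pi^n(B_\eps)\le e^{\eps N}\Pi^n(O)+e^{-N/\eps}$ for small $\eps$ and large $n$. Hence $\liminf N^{-1}\log\Pi^n(O)\ge-H(\nu)$. With Lemma \ref{lem:entropy}, this proves (i) and (ii). \qed

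\subsection{Characterization of the limiting process}\label{sec:limit}

We prove (iii) and (iv). The function $H$ is good and its infimum is zero, so it has a zero. Every solution of $\mu=Q_\mu$ is clearly a zero.

\step{Step 1: A zero is a fixed point.}
Let $g$ be a Borel function of $\ell$ consecutive sites with $|g|\le1$. Let $\Phi$ be its sum over the windows of length $\ell$ in $I_n$. Under $Q_\mu$ and given $G$, the sites are independent, and changing one of them changes $\Phi$ by at most $2\ell$. By the bounded differences inequality,
\[
\E\big[e^{\lambda(\Phi-\E[\Phi|G])}\,\big|\,G\big]\le e^{\lambda^2\ell^2N/2}.
\]
By Pinsker's inequality and the Cameron--Martin formula, the conditional mean of $g$ is a $\sigma^{-1}$-Lipschitz function of the $\ell$ inputs, in $L^2([0,T])^\ell$. So $\E[\Phi|G]$ is $\sigma^{-1}\sqrt{\ell N}$-Lipschitz. Gaussian concentration and Lemma \ref{lem:cov}(b) now give
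\[
\log\E\,e^{\lambda(\Phi-\E\Phi)}\le c\lambda^2N/2,\qquad c=\ell^2+\ell T\|s\|_\infty/\sigma^2 .
\]
By the variational formula for the entropy, $\lambda\int g\,d(\mu-Q_\mu)\le H(\mu)+c\lambda^2/2$ for all real $\lambda$. Therefore $|\int g\,d(\mu-Q_\mu)|^2\le2cH(\mu)$, and $H(\mu)=0$ forces $\mu=Q_\mu$.

\step{Step 2: The fixed point is unique.}
For $\mu,\nu\in\PS$ define $d_k(t),w_k\ge0$ by
\[
d_k(t)^2=\iint_{[0,t]^2}(K^k_\mu-K^k_\nu)^2+\mathbf 1_{k=0}\int_0^t(m_\mu-m_\nu)^2,\qquad w_k^2=\iint_{[0,T]^2}(K^k_\mu)^2,
\]
and put $\Delta(t)=\sum_kd_k(t)^2$. By Lemma \ref{lem:cov}(a), $\Delta$ is bounded and $\sum_kw_k^2\le T^2\|s\|_\infty^2$. The following lemma, proved in Appendix \ref{app:cov}, expresses the smoothing effect of the noise.

\begin{lemma}\label{lem:smooth}
There is $C=C(\sigma,\bar J)$ such that, for Borel functions $F,F':\T\to[-1,1]$ of the path up to time $t$ and for $l\ne0$,
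\begin{align*}
\Big|\int F(v^0)\,d(Q_\mu-Q_\nu)\Big|&\le Cd_0(t),\\
\big|(\cov_{Q_\mu}-\cov_{Q_\nu})\big(F(v^0),F'(v^l)\big)\big|&\le Cd_l(t)+Cw_l\,\big(d_0(t)+d_l(t)\big).
\end{align*}
\end{lemma}

Let $\mu,\nu$ be fixed points. Write $C^l_\mu(t,u)-C^l_\nu(t,u)=\beta+e_l$, where $\beta=m_\mu(t)m_\mu(u)-m_\nu(t)m_\nu(u)$. Apply the first bound to $f_t$, $f_u$ and $f_tf_u$, and the second to the pair $(f_t,f_u)$. With constants independent of $t$ and $u$, we get
\[
|m_\mu(t)-m_\nu(t)|^2\le C_1\Delta(t),\qquad\beta^2+\sum_le_l^2\le C_1\Delta(t\vee u).
\]
The measure with Fourier coefficients $\beta+e_l$ is $\beta\delta_0$ plus a measure with a square integrable density. Its total variation is at most $|\beta|+(\sum e_l^2)^{1/2}$. By Lemma \ref{lem:cov}(a),
\[
\sum_k|K^k_\mu(t,u)-K^k_\nu(t,u)|^2\le2C_1\|s\|_\infty^2\,\Delta(t\vee u).
\]
Integrating gives $\Delta(t)\le C_2\int_0^t\Delta(u)\,du$. By Gronwall's lemma $\Delta=0$, so $\mu=Q_\mu=Q_\nu=\nu$. This proves (iii).

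\step{Step 3: The limit equations.}
By (iii) we may write $Z^j=Z^j_0+\sigma B^j+\int_0^\cdot G^j$, with $Z_0,B,G$ independent. So $Z-Z_0$ is Gaussian. By Lemma \ref{lem:cov}, $\bar K_t$ is bounded and $(i,u)\mapsto K^i_{\mu_*}(t,u)$ is square integrable. For $g\in L^2(\Z\times[0,t])$ the series
\[
Z(g)=\sum_i\int_0^tg^i_u\,\big(dZ^i_u-\bar Jm_{\mu_*}(u)\,du\big)
\]
converges in mean square, and $\E[Z(g)Z(g')]=\langle g,(\sigma^2\Id+\bar K_t)g'\rangle$. By the definition of $\mathsf L_t$, the centered Gaussian variable $G^j_t-\theta^j_t$ is orthogonal to every $Z(g)$. Hence $\theta^j_t=\E[G^j_t\,|\,Z_u,\,u\le t]$. It follows that the processes $W^j=\sigma^{-1}(Z^j-Z^j_0-\int_0^\cdot\theta^j)$ are continuous martingales in the filtration of $Z$, with $\langle W^i,W^j\rangle_t=\delta_{ij}t$. L\'evy's theorem gives (iv). \qed

\appendix

\section{Covariance functions}\label{app:cov}

By the spectral theorem for the shift on $L^2(\mu)$, we have $C^l_\mu(t,u)=\int e^{-\ii l\psi}M_\mu^{t,u}(d\psi)$ for a complex measure of total variation $\|M^{t,u}_\mu\|_{TV}\le1$.

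\begin{lemma}\label{lem:cov}
The limit \eqref{eq:K} exists, and so does a jointly measurable version of the field $G$. Moreover:
\begin{enumerate}[(a)]
\item $\sum_kK^k_\mu(t,u)^2\le\|s\|_\infty^2$ and $\sum_k|K^k_\mu(t,u)-K^k_\nu(t,u)|^2\le\|s\|^2_\infty\|M_\mu^{t,u}-M_\nu^{t,u}\|_{TV}^2$.
\item The covariance operator of $(G^i)_{i\in I_n}$ on $L^2([0,T])^N$ has norm at most $\|s\|_\infty\|f\|_\mu^2$, and its trace is at most $N$ times this bound.
\item Let $s'\ge s$ be a density and $\phi$ an activation. The field $G'$ built from $(s',\phi)$ can be coupled with $G$ so that \eqref{eq:expmom} holds for all $n$, with
\[
\kappa=(\|s\|_\infty+\bar J^2)\|f-\phi\|_\mu^2+T\|s'-s\|_\infty .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $F,F'$ be square integrable functions of one site. Let $M$ be the measure such that $\int F(v^0)F'(v^l)d\mu=\int e^{-\ii l\psi}M(d\psi)$. The Fej\'er means of a continuous function converge uniformly. So the sums in \eqref{eq:K}, formed with $F,F'$ in place of $f_t,f_u$, converge to
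\[
K^k(F,F')=\frac1{2\pi}\int e^{\ii k\varphi}\Big(\int s(\varphi,\psi)\,M(d\psi)\Big)d\varphi .
\]
Parseval's identity gives (a). For finitely many functions $F_i$,
\[
\sum_{i,i'}K^{i'-i}(F_i,F_{i'})=\lim_{n\to\infty}\frac1N\int\E\Big(\sum_i\sum_{j\in I_n}X_s^{ij}F_i(v^j)\Big)^2d\mu(v),
\]
and this lies between $0$ and $\|s\|_\infty\sum_i\int F_i(v^0)^2d\mu$. There is thus a centered Gaussian family $\Gamma^i(F)$ with covariance $K$, which is linear and mean-square continuous in $F$. We take a measurable version of $G^i_t=\bar Jm_\mu(t)+\Gamma^i(f_t)$. The upper bound with $F_i=\int g^i_tf_t\,dt$ gives the norm in (b), and with the single function $f_t$ it gives the trace.

For (c), let $\hat\Gamma$ be an independent family built from $s'-s$, and build $G'$ from $\Gamma+\hat\Gamma$. The mean of $G-G'$ has squared norm at most $N\bar J^2\|f-\phi\|_\mu^2$. Its centered part is $\Xi=\Gamma(f-\phi)-\hat\Gamma(\phi)$. As in (b), the covariance of $\Xi$ has eigenvalues $\lambda_j\le\kappa_0$ with sum at most $N\kappa_0$, where $\kappa_0=\|s\|_\infty\|f-\phi\|^2_\mu+T\|s'-s\|_\infty$. If $\lambda\kappa_0\le1/8$, then
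\[
\E\,e^{2\lambda|\Xi|^2}=\prod_j(1-4\lambda\lambda_j)^{-1/2}\le e^{4\lambda\kappa_0N}.
\]
We conclude with $|G-G'|^2\le2|\Xi|^2+2|\E(G-G')|^2$.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{lem:smooth}]
Let $\|\cdot\|_2$ be the Hilbert--Schmidt norm. In any dimension, if $\Sigma,\Sigma'\ge\frac12\Id$,
\begin{equation}\label{eq:TV}
\Big|\int g\,d\mathcal N(b,\Sigma)-\int g\,d\mathcal N(b',\Sigma')\Big|\le\sqrt2\,\|g\|_\infty\big(|b-b'|+\|\Sigma-\Sigma'\|_2\big).
\end{equation}
Indeed, along the segment $(b_\lambda,\Sigma_\lambda)$ joining the parameters, the derivative of the log-density is centered with variance $|\Sigma_\lambda^{-1/2}(b-b')|^2+\frac12\|\Sigma_\lambda^{-1/2}(\Sigma-\Sigma')\Sigma_\lambda^{-1/2}\|_2^2$.

By approximation we may assume that $F,F'$ depend only on $v_0$ and on the vector $z\in\R^m$ of the increments over a regular partition of $[0,t]$, divided by $\sigma\sqrt{t/m}$. The initial values are independent of each other and of the increments, so we integrate them out. Under $Q_\mu$ the pair $(z^0,z^l)$ is Gaussian, with mean $(b_\mu,b_\mu)$ and covariance $\Id+\Sigma_\mu(1)$, where
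\[
\Sigma_\mu(\lambda)=\begin{pmatrix}A_\mu&\lambda B_\mu\\ \lambda B_\mu^{\top}&A_\mu\end{pmatrix}\ge0\qquad(0\le\lambda\le1).
\]
Here $b_\mu,A_\mu,B_\mu$ are the coefficients of $\sigma^{-1}\bar Jm_\mu$, $\sigma^{-2}K^0_\mu$, $\sigma^{-2}K^l_\mu$ on orthonormal step functions. By Bessel's inequality,
\[
|b_\mu-b_\nu|+\|A_\mu-A_\nu\|_2\le Cd_0(t),\qquad\|B_\mu-B_\nu\|_2\le Cd_l(t),\qquad\|B_\mu\|_2\le Cw_l .
\]
The first claim now follows from \eqref{eq:TV}.

Let $\bar F,\bar F'$ be the convolutions of $F,F'$ with $\mathcal N(0,\frac12\Id)$. Their gradients have norm at most $\sqrt2$. Gaussian interpolation gives
\[
\cov_{Q_\mu}\big(F(v^0),F'(v^l)\big)=\int_0^1\E\big\langle\nabla\bar F(Y_\lambda),B_\mu\nabla\bar F'(Y'_\lambda)\big\rangle\,d\lambda,
\]
where $(Y_\lambda,Y'_\lambda)$ is Gaussian with mean $(b_\mu,b_\mu)$ and covariance $\frac12\Id+\Sigma_\mu(\lambda)$. The function under the expectation is bounded by $2\|B_\mu\|_2$. By \eqref{eq:TV}, replacing $\mu$ by $\nu$ in the law of $(Y_\lambda,Y'_\lambda)$ costs at most $Cw_l(d_0(t)+d_l(t))$. Replacing next $B_\mu$ by $B_\nu$ costs at most $2\|B_\mu-B_\nu\|_2$.
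\end{proof}

\section{Proof of Lemmas \ref{lem:tame} and \ref{lem:clt}}\label{app:local}

\begin{proof}[\bf Proof of Lemma \ref{lem:tame}]
Colour $\Z/N\Z$ greedily with $2r+1$ colours, so that points of the same colour are at distance more than $r$. Sorting the entries by the colours of their row and column writes $X_n/\sqrt N$ as a sum of $(2r+1)^2$ matrices, each with independent entries. The constants of tameness add up, the mean part has norm $|\bar J|$, and a finite union of negligible sets is negligible. So it is enough to treat one matrix $J$ with independent centered entries, such that $\E(J^{ij})^2\le v/N$ and $\sqrt NJ$ satisfies condition 3.

\step{Step 1: The erased rows.}
Let $S=\{i:\sum_j(J^{ij})^2>v+1\}$. The sum $\sum_j(J^{ij})^2\mathbf 1_{|J^{ij}|\le\eta}$ has mean at most $v$ and variance at most $\eta^2v$. Hence, for every $\eta>0$,
\[
\gamma(i\in S)\le\eta^2v+\eta^{-2}\sum_j\E\big[(J^{ij})^2;|J^{ij}|>\eta\big],
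\]
so $p_n=\max_i\gamma(i\in S)\to0$. The rows are independent, so $\gamma(|S|>\eta N)\le2^Np_n^{\eta N}$. Thus $S$ is negligible.

\step{Step 2: One sparse vector.}
We use a self-normalized bound in the spirit of \cite{BT}. For $\beta>0$ the function $e^{x-\beta x^2}$ has a bounded second derivative, so it is at most $1+x+C_\beta x^2$. Let $y\in\{-1,0,1\}^N$ have at most $\eta N$ nonzero coordinates, and put $Y_i=(Jy)^i$. By independence, for all real $\lambda$,
\[
\E\exp\Big(\lambda Y_i-\beta\lambda^2\sum_j(J^{ij}y^j)^2\Big)\le\exp(C_\beta\lambda^2v\eta).
\]
So $\E[e^{\lambda Y_i};\,i\notin S]\le e^{\vartheta\lambda^2}$, where $\vartheta=\beta(v+1)+C_\beta v\eta$. Integrating in $\lambda$ against $\mathcal N(0,1/(4\vartheta))$ gives $\E[e^{Y_i^2/(8\vartheta)};\,i\notin S]\le\sqrt2$. Hence $\E\exp(Y_i^2\mathbf 1_{i\notin S}/(8\vartheta))\le3$, and by independence of the rows
\[
\gamma\big(|J^Sy|>\delta\sqrt N\big)\le3^Ne^{-\delta^2N/(8\vartheta)} .
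\]

\step{Step 3: All vectors.}
Choose $\beta$ and then $\eta$ so small that $9e^{-\delta^2/(8\vartheta)}\le e^{-M}$. There are at most $3^N$ vectors as in Step 2. With probability at least $1-e^{-MN}$, the bound $|J^Sy|\le\delta\sqrt N$ holds for all of them. It then holds on their convex hull, which is $\{y\in[-1,1]^N:\sum|y^j|\le\lfloor\eta N\rfloor\}$. For large $n$, any $y\in[-1,1]^N$ belongs to this set after division by $1+2|y|/(\eta\sqrt N)$. Therefore $|J^Sy|\le\delta\sqrt N+(2\delta/\eta)|y|$.
\end{proof}

We next use the central limit theorem of Orey \cite{orey}, see also \cite[Th.~1.1]{janson}, in the following form. Let $(\zeta_{n,j})_j$ be centered and $r$-dependent, with $r$ fixed. Suppose that $\sum_j\E\zeta_{n,j}^2$ is bounded, that $\sum_j\E[\zeta_{n,j}^2;|\zeta_{n,j}|>\eta]\to0$ for all $\eta>0$, and that the variance of $\sum_j\zeta_{n,j}$ tends to $v$. Then $\sum_j\zeta_{n,j}$ converges in law to $\mathcal N(0,v)$, the case $v=0$ being trivial.

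\begin{proof}[\bf Proof of Lemma \ref{lem:clt}]
Take the same $r$ for both arrays, and fix $L$. Fill $I_{n-r}$ with blocks of $L$ consecutive rows separated by gaps of $r$ rows. At most $rN/L+L+3r$ rows of $I_n$ are left over. Discarding their factors changes each logarithm by at most $(rN/L+L+3r)\log(1/c)$. The remaining expectation is a product over the blocks, and each factor is at least $c^L$. Since $L$ is arbitrary, it suffices to show that the two factors of a block $I$ differ by $o(1)$, uniformly in $I$, $y$ and $(F_i)$.

Take any sequence of such data. The $2r$ columns outside $I_{n-r}$ contribute $O(N^{-1/2})$ in $L^2$ to the vector $((J_n[X_n]y)^i)_{i\in I}\in\R^{Lm}$. By conditions 1 and 2, this vector and its analogue for $\tilde X_n$ have the same bounded mean, and bounded covariances which differ by $o(1)$. Pass to a subsequence along which the mean and the covariances converge and the $L$ functions are fixed.

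Up to a negligible term, a linear form in the centered vector is $\sum_{j\in I_{n-r}}\zeta_j$, where the $\zeta_j$ are centered and $r$-dependent and $|\zeta_j|\le CN^{-1/2}\max_{i\in I}|X_n^{ij}|$. By condition 3, Orey's theorem applies. By the Cram\'er--Wold device, the two vectors have the same Gaussian limit. The product of the $F_i$ is bounded and continuous, so the two factors have the same limit.
\end{proof}

\section{Proof of Propositions \ref{prop:examples} and \ref{prop:sharp}}\label{app:examples}

\begin{proof}[\bf Proof of Proposition \ref{prop:examples}]
In cases (c) and (d) the arrays are themselves local.

In case (b), let $\hat c'$ be a Fej\'er mean of $\hat c$, and let $X'$ be the corresponding moving average of the same variables $\xi$. It is local with density $|\hat c'|^2$. By Parseval's identity, $X-X'$ is $C\|\hat c-\hat c'\|_\infty$-sub-Gaussian, where $C$ depends only on the law of $\xi$. We conclude by \eqref{eq:norm}, with $S_n=\emptyset$.

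In case (a), realize $X_n$ by filtering a white noise on $(\Z/N\Z)^2$ with the transfer function $\sqrt{s_n}$. Filtering the same noise with a Fej\'er mean $\hat c'$ of $\sqrt s$ gives local arrays of density $(\hat c')^2$. The difference is $(\|\sqrt s-\hat c'\|_\infty+o(1))$-sub-Gaussian, and \eqref{eq:norm} applies again. In \cite{FMT}, $s_n$ is the partial sum over $I_n^2$ of the Fourier series of $s$, which converges uniformly when $R$ is summable.

In case (e), the $N$-th power of the characteristic function of $J^{00}_n$ converges locally uniformly to a function without zeros. Taking continuous logarithms shows that $J_n^{00}\to0$ in probability. Put $\hat J^{ij}=J_n^{ij}\mathbf 1_{|J_n^{ij}|\le1}$. The normal convergence criterion for null arrays \cite[Th.~5.15]{kallenberg} states that
\[
N\gamma(|J^{00}_n|>\eta)\to0\ \text{ for all }\eta>0,\qquad N\,\E\hat J^{00}\to\bar J,\qquad N\operatorname{Var}\hat J^{00}\to s .
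\]
So $X^{ij}_n=\sqrt N(\hat J^{ij}-\E\hat J^{ij})$ is local with density $s$: for large $n$, the quantity in condition 3 is at most $4N\gamma(|J_n^{00}|>\eta/2)$. Let $S_n$ be the set of rows containing an entry of modulus larger than $1$. Rows belong to it independently and with probability $o(1)$, so it is negligible. Finally $\|(J_n-J_n[X_n])^{S_n}\|\le|N\,\E\hat J^{00}-\bar J|\to0$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop:sharp}]
(a) That a discontinuous spectral density can prevent an LDP was observed for Gaussian processes by Bryc and Dembo \cite{BD95}, and we adapt their idea. Let $s(\theta)=2+\sin\log\log(10/|\theta|)$ for $\theta\in[-\pi,\pi]^2\setminus\{0\}$. The variable $Y=\sum_iV^i_T$ is centered Gaussian with variance $N(\sigma^2T+T^2\bar s_N)$, where $\bar s_N$ is the Fej\'er mean of order $N$ of $s$ at the origin. The Fej\'er kernel gives mass $1-o(1)$ to $\{1/\log N\le N|\theta|\le\log N\}$. Hence $\bar s_N=2+\sin\log\log N+o(1)$, and $\lambda_n=N^{-1}\log\E e^Y$ does not converge.

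The covariance of $(V^i_T)_i$ has bounded norm, so there is $a>0$ such that $\E\exp(a\sum_i(V^i_T)^2)\le e^N$ for all $n$. Let $p,q$ be conjugate and $K=pq/a$. Let $Y_K$ be the sum of the $V^i_T$ clipped to $[-K,K]$, so that $|Y-Y_K|\le\sum_i(V^i_T)^2/K$. If an LDP held, Varadhan's lemma for bounded continuous functions would give a limit $\lambda$ to $N^{-1}\log\E e^{pY_K}$. Since $N^{-1}\log\E e^{p^2Y}=p^4\lambda_n$, two applications of H\"older's inequality give
\[
\limsup\lambda_n\le\frac\lambda p+\frac1q,\qquad\lambda\le p^3\liminf\lambda_n+\frac1q .
\]
Letting $p\to1$ shows that $\lambda_n$ converges, a contradiction.

(b) Let $\mu_0$ be uniform on $\{-1,1\}$ and $f_t(v)=\operatorname{sign}(v_0)$. The Rudin--Shapiro signs $(\chi_k)_{k\ge1}$ satisfy $|\sum_{k\le n}\chi_ke^{\ii k\varphi}|\le5\sqrt n$ for all $n$ and $\varphi$ \cite{rudin}. Set $\chi_k=1$ for $k\le0$. As $\xi$ is not sub-Gaussian, there are even integers $n_q$, with $n_{q+1}>2n_q$, such that $\gamma(|\xi|\ge q2^q\sqrt{n_q})\ge e^{-n_q}$. Let $E_q$ be the set of integers in $(n_q/2,n_q]$ and
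\[
c(k,l)=\sum_{q\ge1}\frac{\chi_k\chi_l}{2^qn_q}\,\mathbf 1_{E_q\times E_q}(k,l).
\]
The transform of the $q$-th term is bounded by $100\cdot2^{-q}$, so $\hat c$ is continuous.

Take $n=n_q$. With probability at least $2^{-N}e^{-N}$, we have $V^j_0=\chi_j$ for all $j\in I_n$ and $|\xi^{00}|\ge q2^q\sqrt{n_q}$. Condition on this event. For $i\in E_q$, the contribution of $\xi^{00}$ to the constant drift of neuron $i$ has modulus $2^{-q-1}|\xi^{00}|/\sqrt N\ge q/4$. The rest of the drift is independent of $\xi^{00}$ and has second moment at most $\|\hat c\|_\infty^2$. For large $q$, by Markov's inequality, with conditional probability at least $1/2$ half of the neurons of $E_q$ satisfy $|V^i_T|\ge qT/5$. Thus
\[
\Pi^{n_q}\big(\mu:\ \mu(|v^0_T|\ge qT/5)\ge1/12\big)\ge e^{-2N}.
\]
These sets eventually miss any given compact set, so $(\Pi^n)$ is not exponentially tight. On a Polish space this excludes an LDP with a good rate function \cite[Exercise 4.1.10]{DZ}.
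\end{proof}

\end{document}
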